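\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}

\title{A short proof of the Galton-Watson limit for grabbing particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{abstract}
In the polymerization model of Bertoin, Sidoravicius and Vares, particles use their arms to grab one another and end up forming a forest. When the numbers of arms are i.i.d.\ with a critical or subcritical law, the empirical distribution of the trees converges to a Galton-Watson law. We give a short self-contained proof of this theorem under the original hypotheses. The moments of the number of trees of a given shape come from a direct count, and the event on which the model is conditioned has probability bounded away from zero.
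\end{abstract}

\section{Introduction}

Bertoin, Sidoravicius and Vares \cite{BSV} proposed the following model of polymerization. There are $n$ particles, each with some arms. One after the other, the arms grab a random particle, which must lie in another cluster and must not have been grabbed before. If there are fewer arms than particles, the process ends with a forest. The main result of \cite{BSV}, Theorem 2 there, concerns i.i.d.\ numbers of arms with a law $\mu$ of mean at most $1$, conditioned to sum to less than $n$. It says that the frequency of each shape among the trees of the forest converges to the probability of that shape for a Galton-Watson tree with offspring law $\mu$.

The proof in \cite{BSV}, which is the only one we know of, first identifies the terminal state as a conditioned Galton-Watson forest, through the depth-first coding and the ballot theorem. It then computes the law of the first two trees from the formulas of Dwass and Kemperman. In the critical case, it allows for the possibility that the conditioning event has vanishing probability, and passes to the limit with the help of a ratio limit theorem for recurrent random walks.

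Our aim is to show that none of these tools is needed. Like \cite{BSV}, we compute two moments, but we do so with the numbers of arms held fixed. The dynamics itself counts the possible forests, and this makes the moments explicit products. We then check in a few lines that the probability of the conditioning event does not vanish, so that the ordinary law of large numbers applies. Criticality and periodicity require no separate treatment.

The ingredients have close precedents. Counting forests by adding one edge at a time is an idea of Pitman \cite{Pi}; a version for trees with prescribed degrees is given by Addario-Berry and Barrett \cite[Section 2]{AB}. Our moment formula is an analogue for components of the formulas for fringe subtrees from which Berzunza Ojeda, Holmgren and Janson \cite{BHJ} derive their limit theorems. That the conditioning event has non-vanishing probability also follows from an inequality of Feige \cite{Fe}, as explained at the end of the paper. We do not rely on any of these results.

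Section 2 defines the system and finds the law of its terminal forest. Section 3 computes the moments. Section 4 takes the numbers of arms to be random, and states and proves the limit theorem.

\section{The particle system and its terminal forest}

Let the particles be $1,\ldots,n$, and give particle $i$ a number $x_i\in\Z_+$ of arms, ordered from left to right. Suppose that
\begin{equation}\label{E1}
k:=n-(x_1+\cdots+x_n)\geq 1\,.
\end{equation}
The $n-k$ arms are activated one at a time, in uniformly random order. An activated arm of particle $i$ chooses a particle $j$ uniformly among those that have not yet been grabbed and lie outside the current cluster (connected component) of $i$. It grabs $j$, which creates the edge $i\to j$.

By a {\it forest} on these particles we mean an assignment of a target particle to every arm, such that the targets are distinct and the resulting edges form no cycle; loops and double edges count as cycles. A forest has $k$ components. Each is a tree, which we root at its only particle that is not a target. Ordering the children of each particle like its arms and erasing the labels turns this tree into a planar rooted tree, called its {\it shape}.

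The uniformity in the next statement is essentially Lemma 1 of \cite{BSV}. Counting forwards in time gives the number of forests as well.

\begin{lemma}\label{L1}
Under \eqref{E1} there are $(n-1)!/(k-1)!$ forests. Whatever the order of activation, the terminal state is uniformly distributed among them.
\end{lemma}

\proof Fix the order. Just before the $\ell$-th activation there are $n-\ell+1$ clusters, and each contains exactly one particle that has not been grabbed. The $\ell$-th arm thus has $n-\ell$ possible targets, regardless of the earlier choices. So the process has $(n-1)(n-2)\cdots k$ possible runs, all equally likely. A choice of targets for all the arms is a possible run exactly when it repeats no target and closes no cycle, that is, when it is a forest. \QED

\section{Connection with Galton-Watson trees}

Fix a finite planar rooted tree ${\bf t}$. Let $t$ be its number of vertices, and $t_j$ the number of those with $j$ children. A Galton-Watson tree with offspring law $\mu$ equals ${\bf t}$ with probability
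$$\T^{(\mu)}({\bf t})=\prod_{j\geq 0}\mu(j)^{t_j}\,,$$
where $0^0=1$. A version of this product for sampling without replacement appears in the particle system.

We keep $x_1,\ldots,x_n$ fixed and assume \eqref{E1}. Let $n_j$ be the number of particles with $j$ arms, and $N$ the number of trees of shape ${\bf t}$ in the terminal forest. Write $(a)_r=a(a-1)\cdots(a-r+1)$, with $(a)_0=1$.

\begin{lemma}\label{L2}
For every integer $r\geq1$ with $rt<n$,
$$\E\big[(N)_r\big]=(k-1)_r\,A_r\,,\qquad\hbox{where}\quad
A_r:=\frac{\prod_{j\geq0}(n_j)_{rt_j}}{(n-1)_{rt}}\,.$$
\end{lemma}

\proof Take $r$ numbered copies of ${\bf t}$ and place distinct particles on their vertices, so that each vertex with $j$ children receives a particle with $j$ arms. There are $\prod_j (n_j)_{rt_j}$ placements. Each describes $r$ trees of particles, in which the $\ell$-th arm of a particle grabs its $\ell$-th child. Since a planar rooted tree has no nontrivial automorphism, $(N)_r$ is the number of placements whose $r$ trees are all components of the terminal forest.

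Fix a placement. A forest having its $r$ trees as components amounts to an arbitrary forest on the other $n-rt\geq1$ particles, which carry
$$n-k-r(t-1)=(n-rt)-(k-r)$$
arms. If $k>r$, there are $(n-rt-1)!/(k-r-1)!$ such forests, by Lemma \ref{L1}. If $k\leq r$ there are none, as a nonempty forest has fewer edges than vertices. Dividing by $(n-1)!/(k-1)!$, we find in both cases that the placement occurs with probability $(k-1)_r/(n-1)_{rt}$. Summing over placements gives the formula. \QED

\section{Asymptotic frequencies of the shapes}

From now on particle $i$ has $\xi_i$ arms, where $\xi_1,\xi_2,\ldots$ are i.i.d.\ with law $\mu$ under $\P$. Put
$$k(n):=n-(\xi_1+\cdots+\xi_n)\,,\qquad {\bf P}_n:=\P(\,\cdot\mid k(n)\geq1)\,,$$
and let ${\bf E}_n$ be the expectation under ${\bf P}_n$. The quantities $n_j$ and $A_r$ are now functions of $\xi=(\xi_1,\ldots,\xi_n)$. On the event $k(n)\geq 1$, the ratio $N/k(n)$ is the proportion of trees of shape ${\bf t}$ in the terminal forest. Here is Theorem 2 of \cite{BSV}.

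\begin{theorem}\label{T1}
Let $\mu$ be a probability measure on $\Z_+$ with mean $m\leq1$ and $\mu(0)>0$. For every finite planar rooted tree ${\bf t}$,
$$\lim_{n\to\infty}{\bf E}_n\left[\left(\frac{N}{k(n)}-\T^{(\mu)}({\bf t})\right)^2\right]=0\,.$$
\end{theorem}

Besides Lemma \ref{L2}, the proof needs only two facts about the unconditioned sum $k(n)$. The second is classical.

\begin{lemma}\label{L3}
Under the assumptions of Theorem \ref{T1}:

\noindent{\rm (i)} $\P(k(n)\geq1)\geq e^{-6}$ whenever $n\geq 4/\mu(0)$;

\noindent{\rm (ii)} $\P(k(n)=k)\to0$ as $n\to\infty$, for each fixed integer $k$.
\end{lemma}

\proof (i) We have $(y-1)^2\leq4(y-1-\log y)$ for $0<y\leq2$, because the right side minus the left side vanishes at $y=1$ and has derivative $2(y-1)(2-y)/y$. Apply this to $Y=s^{1-\xi_1}$, where $1\leq s\leq2$. As $\E[\log Y]=(1-m)\log s\geq0$, we get
\begin{equation}\label{E2}
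\E\big[(Y-1)^2\big]\leq4\,(\E[Y]-1)\,.
\end{equation}
The mean $\E[Y]$ is continuous in $s$. It equals $1$ at $s=1$, and by \eqref{E2} it is at least $1+\mu(0)/4$ at $s=2$. We can therefore choose $s$ so that $\E[Y]=1+1/n$, and then \eqref{E2} gives $\E[Y^2]\leq1+6/n$.

Now $Z=s^{k(n)}$ is a product of $n$ independent copies of $Y$, so $\E[Z]\geq2$ and $\E[Z^2]\leq e^6$. Since $Z\leq1$ when $k(n)\leq0$, the Cauchy-Schwarz inequality yields
$$1\leq\E\big[Z\,{\bf 1}_{\{k(n)\geq1\}}\big]\leq e^3\,\P(k(n)\geq1)^{1/2}\,.$$

(ii) If $\mu(0)=1$, then $k(n)=n$. Otherwise $\mu$ charges $0$ and some $d\geq1$, so $\hat\mu(\theta)=\E[e^{i\theta\xi_1}]$ has modulus less than $1$ whenever $e^{id\theta}\neq1$. By Fourier inversion and dominated convergence,
$\P(k(n)=k)\leq\frac1{2\pi}\int_{-\pi}^{\pi}|\hat\mu(\theta)|^n\,{\rm d}\theta\to0$. \QED

\noindent{\bf Proof of Theorem \ref{T1}:}\hskip10pt
Write $p=\T^{(\mu)}({\bf t})$, and let $n>2t$ and $r\in\{1,2\}$. Under $\P$, the law of large numbers gives $n_j/n\to\mu(j)$ for each $j$. The numerator and denominator of $A_r$ both have $rt$ factors, so $A_r\to p^r$ in $\P$-probability. Lemma \ref{L3}(i) shows that ${\bf P}_n\leq e^6\,\P$ for large $n$. Together with Lemma \ref{L3}(ii), this gives
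\begin{equation}\label{E3}
A_r\to p^r\quad\hbox{and}\quad k(n)\to\infty\qquad\hbox{in ${\bf P}_n$-probability.}
\end{equation}
By Lemma \ref{L2}, with $k=k(n)$,
$${\bf E}_n\Big[\frac Nk\,\Big|\,\xi\Big]=\frac{k-1}{k}\,A_1\,,\qquad
{\bf E}_n\Big[\frac{N^2}{k^2}\,\Big|\,\xi\Big]=\frac{(k-1)(k-2)}{k^2}\,A_2+\frac{k-1}{k^2}\,A_1\,.$$
These two variables lie in $[0,1]$, because $N\leq k$, and by \eqref{E3} they tend to $p$ and $p^2$ in ${\bf P}_n$-probability. Their expectations have the same limits. Hence ${\bf E}_n[(N/k-p)^2]\to p^2-2p^2+p^2=0$. \QED

The same arguments give two further statements. First, the last step uses only \eqref{E3}. The conclusion thus also holds for deterministic numbers of arms, provided that $k\to\infty$ and $n_j/n\to\mu(j)$ for every $j$.

Second, the exact description of the terminal state in \cite[Theorem 1]{BSV}, which we have bypassed, follows from Lemma \ref{L1}. As in that paper, label the edges by their activation times, and order the trees by an independent uniform ordering of the particles, restricted to the roots. A given ordered, fully labeled planar forest with $k$ trees and outdegrees $x_1,\ldots,x_n$ then appears with $\P$-probability
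$$\mu(x_1)\cdots\mu(x_n)\times\frac{1}{(n-k)!}\times\frac{(k-1)!}{(n-1)!}\times\frac1{k!}\,.$$
This is the Galton-Watson weight of the unlabeled forest times a function of $n$ and $k$. Given $k(n)=k$, the terminal state is therefore a Galton-Watson forest of $k$ trees conditioned to have $n$ vertices, with independent uniform labelings of its vertices and edges.

We end by comparing Lemma \ref{L3}(i) with earlier work. Feige \cite{Fe} proved that a sum $S$ of independent nonnegative variables, each of mean at most $1$, satisfies $\P(S<\E[S]+1)\geq1/13$. The optimal constant $1/e$ was obtained recently in \cite{Fu,NW}. Feige's inequality implies
$$\P(k(n)\geq1)\geq\mu(0)\,\P(k(n-1)\geq0)\geq\mu(0)/13\,,$$
which could replace Lemma \ref{L3}(i). Here any positive constant will do and the summands have a common law. This is why it was enough to apply the Paley-Zygmund argument to an exponential of the sum, a standard device for bounding tail probabilities from below (see for instance \cite{ZZ}).

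\end{document}
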